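\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A de Franchis theorem for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gen}{\operatorname{genus}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pf}{\noindent Proof: }

\begin{document}
\maketitle

\begin{abstract}
We study the algebraic relations between solutions of implicit first order difference equations $F(y,\s(y))=0$ in characteristic zero. The solutions may lie in difference pseudo fields of any period. For equations of general type, a condition on the growth of the genus under iteration, we show that the number of relations of degree at most $D$ is $O(\log D)$. If the coefficients are constant, there are only finitely many relations up to shifts. An equation with different degrees in $y$ and $\s(y)$ is of general type unless it comes from a rational map or from an algebraic group. The proof combines tidy subfields with a measure theoretic form of the Hodge index theorem.
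\end{abstract}

\section*{Introduction}

Curves of genus at least two are rigid in the following sense.

\begin{theo}[de Franchis]
Let $X$ and $Y$ be smooth projective complex curves, with $Y$ of genus at least two. Then there are only finitely many non-constant morphisms $X\to Y$.
\end{theo}

The analogous question for a first order equation asks in how many ways two of its solutions can be algebraically dependent. For differential equations it was answered by Hrushovski, who showed that a geometrically trivial equation of order one admits only finitely many relations (see \cite{FM}).

For difference equations, the trichotomy theorem of Chatzidakis and Hrushovski \cite{CH1} reduces all relations to binary ones, except for equations related to the fixed field or to a group. It does not describe the binary relations. Medvedev and Scanlon \cite{MS} determined them for $\s(y)=f(y)$ with $f$ a polynomial. Pakovich \cite{P1} extended their description to complex rational functions, and proved the following.

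\begin{theo}[Pakovich]
Let $f_1,f_2\in\CC(y)$ have the same degree $m\geq2$. Then only finitely many irreducible curves of a given bidegree in $\mathbb{P}^1\times\mathbb{P}^1$ are invariant under $(f_1,f_2)$.
\end{theo}

See \cite{P2} for recent work on the periods of such curves. These results concern explicit equations, and their proofs rest on decompositions of rational functions. We know of no comparable result for implicit equations $F(y,\s(y))=0$, where iteration produces curves of unbounded genus. This article provides one.

We fix an algebraically closed field $K$ of characteristic zero with an automorphism $\s$. By a \emph{first order extension} we mean a $\s$-field extension $L=K\langle a\rangle$ of transcendence degree one. Then $F(a,\s(a))=0$ for an irreducible $F\in K[u,v]$.

Let $L'=K\langle a'\rangle$ be a second one. Wibmer \cite{Wi} showed that difference fields are best amalgamated inside $\s$-pseudo fields, that is, finite products of fields whose factors are permuted cyclically by $\s$. The amalgams of $L$ and $L'$ are described by the \emph{$\s^\bullet$-prime ideals} of $L\otimes_KL'$. These are the prime ideals $\q$ with $\s^{-k}(\q)=\q$ for some $k\geq1$. His compatibility theorem says that there is at least one, and we ask how many there can be.

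An irreducible plane curve $R(u,v)=0$ over $K$ is called a \emph{relation} between $a$ and $a'$ if $R(a\otimes1,1\otimes a')$ lies in a $\s^\bullet$-prime ideal of $L\otimes_KL'$. Neither the degree of $R$ nor the period $k$ is restricted, and some hypothesis on $L$ is needed.

\begin{ex}\label{ex torus}
Let $K=\CC$, with $\s$ trivial on $\CC$, and let $L=\CC(a^r:r\in\ZZ[1/3])$ with $\s(a^r)=a^{2r/3}$. Thus $\s(a)^3=a^2$. Let $\zeta$ be a root of unity of order $m$ prime to $6$. The automorphism $a^r\mapsto\zeta^{\,r\bmod m}a^r$ of $L$ commutes with $\s^k$ whenever $2^k\equiv3^k\bmod m$. So each of the infinitely many lines $v=\zeta u$ is a relation between $a$ and $a$.
\end{ex}

As in de Franchis' theorem, the hypothesis concerns the genus. Let $K_0\subset L$ be a finitely generated field extension of $K$, different from $K$, and put
\[K_n=\s^n(K_0),\qquad d=[K_0K_1:K_0],\qquad e=[K_0K_1:K_1].\]
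We call $K_0$ \emph{tidy} if $[K_0K_n:K_0]=d^n$ for all $n\geq1$. Every first order extension has a tidy subfield. This is \cite[Theorems 1.8 and 1.9]{CH2}, the field theoretic form of a theorem of Willis \cite{W}. We will see that the limit
\[\lim_{n\to\infty}\frac{\gen(K_0K_n)}{d^{n-1}+d^{n-2}e+\cdots+e^{n-1}}\]
exists and is finite.

\begin{defi}
The extension $L$ is \emph{of general type} if this limit is positive for some tidy subfield.
\end{defi}

\begin{theo}[Difference de Franchis theorem]\label{theo main}
Let $L=K\langle a\rangle$ and $L'=K\langle a'\rangle$ be first order extensions, with $L$ of general type.
\begin{enumerate}
\item[(i)] The number of relations between $a$ and $a'$ of degree at most $D$ is finite, and it is $O(\log D)$ as $D\to\infty$.
\item[(ii)] Assume that $\s$ is the identity on $K$. Then there are non-zero polynomials $R_1,\ldots,R_s\in K[u,v]$ with the following property. Every $\s^\bullet$-prime ideal of $L\otimes_KL'$ modulo which $a\otimes1$ and $1\otimes a'$ are algebraically dependent contains $R_j(\s^m(a)\otimes1,1\otimes\s^n(a'))$ for some $j$ and some $m,n\geq0$.
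\end{enumerate}
\end{theo}

Both statements hold for all periods at once. The order $\log D$ cannot be improved: in case (ii) the locus of $(a,\s^n(a))$ is a relation between $a$ and $a$, and its degree grows exponentially with $n$. The next result explains which equations are covered.

\begin{theo}\label{theo recognition}
Let $L=K\langle a\rangle$ be a first order extension with irreducible equation $F(a,\s(a))=0$, and extend $\s$ to an algebraic closure $\Omega$ of $L$.
\begin{enumerate}
\item[(i)] Assume that $\deg_uF\neq\deg_vF$ and that $L$ is not of general type. Then one of the following holds.
\begin{itemize}
\item There is $b\in\Omega\smallsetminus K$ with $\s(b)\in K(b)$ or $b\in K(\s(b))$.
\item There are a group $\mathbb{G}$ over $K$, either $\mathbb{G}_m$ or an elliptic curve, and a non-constant $b\in\mathbb{G}(\Omega)$, such that the locus of $(b,\s(b))$ is a coset of an algebraic subgroup of $\mathbb{G}\times\mathbb{G}^\s$.
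\end{itemize}
\item[(ii)] Assume that $\deg_uF=\deg_vF$. Then $L$ is of general type if and only if
\[\lim_{n\to\infty}\frac{\gen K(a,\s^n(a))}{n\,[K(a,\s^n(a)):K(a)]}>0.\]
\end{enumerate}
\end{theo}

So, for unequal degrees, Theorem \ref{theo main} covers everything except rational maps and the groups behind Example \ref{ex torus}. Often the hypothesis can be read off from $F$.

\begin{cor}\label{cor coprime}
If $\deg_uF$ and $\deg_vF$ are coprime and the curve $F=0$ has genus at least two, then $L$ is of general type. This applies to $\s(y)^2=f(y)$ for every separable $f\in K[y]$ of odd degree at least five.
\end{cor}

For equal degrees, Example \ref{ex balanced} gives equations of general type of every bidegree $(m,m)$ with $m\geq2$. We do not classify the equations with equal degrees for which the limit in (ii) vanishes. They include those coming from automorphisms, isogenies and Hecke correspondences, and we do not know whether there are others. The constants in Theorem \ref{theo main} are not made effective.

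\vspace{3mm}

Here is the idea of the proof. The relations come from a group $M$ of automorphisms of $\Omega$, the Levi group of $\s$ in the sense of Baumgartner and Willis \cite{BW}. For $L$ of general type, the places of $\Omega$ that ramify in the tower $(K_n)$ form a set of positive measure. Almost every such place has a time, the last step at which it ramifies. We show that $M$ permutes these places and changes their times by a translation, up to a uniformly bounded error. Then the elements of $M$ with translation zero nearly preserve infinitely many disjoint sets of finite measure, and the Hodge index theorem forces them to form a compact group.

The inequality used here (Lemma \ref{lemma hodge}) is a measure theoretic relative of the bounds on finite invariant sets of a correspondence due to Hallouin and Perret \cite{HP}, Krishnamoorthy \cite{Kr} and Bella\"iche \cite{Be}. The idea of weighing such sets against the singularities of iterated correspondences appears in \cite{HP}.

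The first part of the article determines the structure of $M$ (Theorem \ref{theo group}). The second part deduces the results stated above, and shows that all dependencies between solutions of an equation of general type come from binary ones.

\section{Ramification and the symmetry group}

\subsection{Notation and preliminaries}

Let $L$ be a first order extension and $\Omega$ an algebraic closure of $L$. We extend $\s$ to $\Omega$. The extension is an automorphism, because its image is algebraically closed and has transcendence degree one over $K$.

A \emph{function field} is a subfield $E\neq K$ of $\Omega$ that is finitely generated over $K$. Its smooth projective model is $X_E$. We put $G=\Aut(\Omega|K)$, and $G_Z=\Aut(\Omega|Z)$ for an intermediate field $Z$. The groups $G_E$ are profinite. They form a basis of neighbourhoods of the identity for a locally compact group topology on $G$. We write $\alpha(g)=\s g\s^{-1}$. This is a topological automorphism of $G$.

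Up to a scalar there is a unique positive function $\vol$ on function fields with $\vol(E)=[E':E]\vol(E')$ for $E\subset E'$. If $g$ is an automorphism of $\Omega$ with $g(K)=K$, then
\[\Delta(g)=\vol(gE)/\vol(E)\]
does not depend on $E$. The map $\Delta$ is a homomorphism, and it is trivial on every $G_E$. We put $\chi(E)=(2\gen(E)-2)\vol(E)$.

\subsection{Measures on the set of places}

Let $\V$ be the set of non-trivial valuation rings of $\Omega$ containing $K$. We call them \emph{places}. For every function field $E$ there is a surjection $\V\to X_E(K)$. Its fibres are profinite sets on which $G_E$ acts transitively. Let $\rho_E$ be the $G_E$-invariant measure on $\V$ that gives mass $\vol(E)$ to each fibre.

For fields $K\subsetneq Z\subset Z'\subset\Omega$, let $\eps_v(Z'|Z)\in\{1,2,\ldots,\infty\}$ be the ramification index at the place $v$. The residue field is always $K$, which has characteristic zero. So if $Z'|Z$ is finite and $I$ is the stabilizer of $v$ in $G_Z$, then
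\begin{equation}\label{eq inertia}
\eps_v(Z'|Z)=[I:I\cap G_{Z'}].
\end{equation}

Let $E\subset E'$ be function fields. A point of $X_{E'}$ with ramification index $\eps$ receives the proportion $\eps/[E':E]$ of the fibre over its image in $X_E$. Hence $\rho_{E'}=\eps_v(E'|E)^{-1}\rho_E$. For an arbitrary intermediate field $Z\neq K$ we can therefore define
\[\rho_Z=\eps_v(Z|E)^{-1}\rho_E,\]
where $E\subset Z$ is any function field. For every automorphism $g$ of $\Omega$ with $g(K)=K$ we have
\begin{equation}\label{eq transport}
\rho_{gZ}(gB)=\Delta(g)\rho_Z(B).
\end{equation}
The Riemann--Hurwitz formula takes the form
\begin{equation}\label{eq RH}
\chi(E')-\chi(E)=(\rho_E-\rho_{E'})(\V).
\end{equation}
By (\ref{eq inertia}), ramification indices do not increase under base change. So for $E\subset Z$ we have
\begin{equation}\label{eq basechange}
0\leq\rho_Z-\rho_{ZE'}\leq\rho_E-\rho_{E'}.
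\end{equation}
Every finite extension of $Z$ has the form $ZE'$. It is therefore ramified only inside finitely many fibres of $\V\to X_E(K)$, and so only on a set of finite $\rho_Z$-measure.

\subsection{An inequality from the Hodge index theorem}

\begin{lemma}\label{lemma hodge}
Let $E_0$ be a function field, and let $\rho$ be a measure on $\V$ that has a density with values in $\QQ_{\geq0}$ with respect to $\rho_{E_0}$. Let $\mu_1,\mu_2,\ldots$ be compactly supported probability measures on $G$, concentrated on elements $h$ that preserve $\rho$ and satisfy $\Delta(h)=1$. Assume that $\sup_h\mu_i(G_{E_0}h)\to0$. Then, for disjoint sets $A_1,\ldots,A_s\subset\V$ of finite positive $\rho$-measure,
\[\limsup_{i\to\infty}\ \sum_{j=1}^s\left(\int\frac{\rho(hA_j\cap A_j)}{\rho(A_j)}\,d\mu_i(h)\right)^2\leq2.\]
\end{lemma}
\pf Fix $0<\eta<1/2$. We first approximate the $A_j$ by fibres. Up to a set of small measure, $A_j$ is a finite union of pieces on which the density of $\rho$ is a positive constant. Each piece can be approximated in measure by a finite union of fibres over a large function field $E\supset E_0$. We discard the fibres of which the piece fills less than the proportion $1-\eta$.

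In this way we obtain a curve $X=X_E$, disjoint finite sets $\Sigma_1,\ldots,\Sigma_s\subset X(K)$ with union $\Sigma$, and for each $x\in\Sigma_j$ a subset $S_x\subset A_j$ of the fibre over $x$, with the following properties.
\begin{itemize}
\item On $S_x$ we have $\rho=c_x\rho_E$ for a constant $c_x>0$.
\item $\rho(S_x)\geq(1-\eta)w_x$, where $w_x=c_x\vol(E)$.
\item The sets $S_x$, $x\in\Sigma_j$, cover $A_j$ up to a set of measure at most $\eta$.
\end{itemize}

Let $h$ preserve $\rho$, with $\Delta(h)=1$. The image of $v\mapsto(v|_E,(hv)|_E)$ is an irreducible curve $C_h\subset X\times X$ with function field $E'=E\cdot h^{-1}E$. Since $\Delta(h)=1$, it has the same degree $D(C_h)$ over both factors. Each branch of such a curve $C$ has ramification indices $(p,q)$ over the two factors. For $x,y\in\Sigma$ we put
\[m_{xy}(C)=\sum\sqrt{pq},\]
the sum being over the branches of $C$ at $(x,y)$ with $c_xp=c_yq$.

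Let $B$ be the part of $S_x\cap h^{-1}S_y$ that lies over a given branch of $C_h$. Then $\rho(B)=c_xp\,\rho_{E'}(B)$ and $\rho(hB)=c_yq\,\rho_{E'}(B)$. These are equal, so $B$ is null unless $c_xp=c_yq$. Since $\rho_{E'}(B)\leq\vol(E)/D(C_h)$, we get
\begin{equation}\label{eq overlap}
\rho(S_x\cap h^{-1}S_y)\leq\sqrt{w_xw_y}\ \frac{m_{xy}(C_h)}{D(C_h)}.
\end{equation}

Next we bound intersection numbers from below. In local coordinates on the two factors, the Newton polygon of a branch with indices $(p,q)$ is the segment from $(q,0)$ to $(0,p)$. So it meets a different branch with proportional indices $(p',q')$ with multiplicity at least $p'q=\sqrt{pq}\sqrt{p'q'}$. Hence
\[C\cdot C'\geq\sum_{x,y}m_{xy}(C)\,m_{xy}(C')\qquad\text{for }C\neq C'.\]
The Milnor number of such a branch, which is twice its delta invariant, is at least $(p-1)(q-1)\geq pq-p-q$ by \cite{Ko}. The sum of $p+q$ over all branches of $C$ at points of $\Sigma\times\Sigma$ is at most $2|\Sigma|D(C)$. So the adjunction formula gives
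\[C\cdot C\geq\sum_{x,y}m_{xy}(C)^2-cD(C),\qquad c=2|\Sigma|+4\gen(X).\]

Let $\pi_i(C)$ be the $\mu_i$-measure of $\{h:C_h=C\}$. Only finitely many of these numbers are non-zero. The set $\{h:C_h=C\}$ is a union of $D(C)$ cosets $G_Eh$. Hence $\pi_i(C)/D(C)\to0$ uniformly in $C$. The real divisor $Y_i=\sum_C\pi_i(C)\,C/D(C)$ has degree one over both factors, so $Y_i\cdot Y_i\leq2$ by the Hodge index theorem. With $t_{xy}=\sum_C\pi_i(C)m_{xy}(C)/D(C)$ we obtain
\[\sum_{x,y}t_{xy}^2\leq Y_i\cdot Y_i+c\sum_C\frac{\pi_i(C)^2}{D(C)}\leq2+o(1).\]
Finally, (\ref{eq overlap}) and the Cauchy--Schwarz inequality give
\[\int\rho(hA_j\cap A_j)\,d\mu_i(h)\leq2\eta+\frac{\rho(A_j)}{1-\eta}\Big(\sum_{x,y\in\Sigma_j}t_{xy}^2\Big)^{1/2}.\]
The lemma follows by letting $i\to\infty$ and then $\eta\to0$. \qed

\subsection{Tidy fields and symmetries}

We fix a tidy field $K_0$ and normalize $\vol(K_0)=1$. For an interval $I\subset\ZZ$, let $K_I$ be the compositum of the $K_n$ with $n\in I$. We have $\Delta(\s)=e/d$, and clearly $[K_{[0,n]}:K_0]\leq d^n$. So tidiness implies
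\[K_{[0,n]}=K_0K_n,\qquad[K_{[0,n]}:K_0]=d^n,\qquad[K_{[0,n]}:K_n]=e^n.\]
By comparing degrees, $K_{(-\infty,0]}$ and $K_{[0,\infty)}$ are linearly disjoint over $K_0$. Replacing $\s$ by $\s^{-1}$ preserves these properties and exchanges $d$ and $e$. We may therefore assume that
\[\lambda:=e/d\leq1.\]
For $t\in\ZZ$ we put
\[Z_t=K_{[t,\infty)},\qquad\rho_t=\rho_{Z_t},\qquad U_t=G_{Z_t},\qquad P=\bigcup_tU_t,\qquad N=\bigcap_tU_t.\]
Then $U_t$ has index $e$ in $U_{t+1}=\alpha(U_t)$, and $\rho_t\leq\rho_{t+1}\leq e\rho_t$. So all $\rho_t$ have the same null sets, and ``almost every'' will refer to them.

\begin{lemma}\label{lemma genus}
Put $\chi_n=\chi(K_{[0,n]})=(2\gen(K_0K_n)-2)/d^n$. The sequence $(\chi_n)$ is non-decreasing, and
\[\lim_{n\to\infty}\frac{\chi_n}{1+\lambda+\cdots+\lambda^{n-1}}=(\rho_1-\rho_0)(\V)<\infty.\]
In particular, the limit in the introduction exists. It is positive if and only if $Z_0|Z_1$ is ramified on a set of positive measure.
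\end{lemma}
\pf Monotonicity follows from (\ref{eq RH}). Also by (\ref{eq RH}),
\[\chi_n-\lambda\chi_{n-1}=\chi(K_{[0,n]})-\chi(K_{[1,n]})=(\rho_{K_{[1,n]}}-\rho_{K_{[0,n]}})(\V).\]
By (\ref{eq basechange}) and dominated convergence, the right hand side tends to $(\rho_1-\rho_0)(\V)$. Solving the recursion gives the claim. \qed

\begin{defi}
The \emph{symmetry group} $M$ is the group of all $g\in G$ such that $\{\alpha^n(g):n\in\ZZ\}$ is relatively compact in $G$.
\end{defi}

The group $M$ contains $N$ and is normalized by $\s$. It does not change when $\s$ is replaced by $\s^{-1}$. The first two parts of the next lemma are standard in Willis' theory \cite{W}.

\begin{lemma}\label{lemma structure}
\begin{enumerate}
\item[(i)] $P\cap G_{K_0}=U_0$. Hence $P$ is closed in $G$ and the $U_t$ are open in $P$.
\item[(ii)] $M\cap P=M\cap G_{K_0}=N$.
\item[(iii)] Let $g\in M$. Then there are only finitely many cosets $\alpha^n(g)N$, $n\in\ZZ$. The group $P\cap gPg^{-1}$ has finite index in $P$, and $g$ preserves null sets.
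\end{enumerate}
\end{lemma}
\pf (i): An automorphism that fixes $K_0$ and $Z_t$ for some $t>0$ fixes $K_0K_t=K_{[0,t]}$, and hence $Z_0$.

(ii): Let $h\in P$, and assume that the $\alpha^n(h)$ with $n\geq0$ stay in a compact set. By (i) they lie in a single $U_t$. So $h\in U_{t-n}$ for all $n\geq0$, that is, $h\in N$. This shows $M\cap P=N$. The same argument for $\s^{-1}$ shows $M\cap U^-=N$, where $U^-$ is the group fixing $K_{(-\infty,0]}$.

By linear disjointness, every $g\in M\cap G_{K_0}$ is a product $hh^-$ with $h\in U_0$ and $h^-\in U^-$. For $n\geq0$ we have $\alpha^n(h^-)\in U^-$. So the $\alpha^n(h)$ with $n\geq0$ stay in a compact set. Hence $h\in N$, and then $h^-\in M\cap U^-=N$.

(iii): The $\alpha^n(g)$ lie in finitely many cosets of $G_{K_0}$, and so by (ii) in finitely many cosets of $N$. Therefore there is a constant $c$ with $[K_n\cdot gK_n:K_n]\leq c$ for all $n$. Since $K_{[t,n]}=K_tK_n$, the degree of $K_{[t,n]}\cdot gK_{[t,n]}$ over $K_{[t,n]}$ is at most $c^2$. Letting $n\to\infty$ gives
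\[[U_t:U_t\cap gU_tg^{-1}]=[Z_t\cdot gZ_t:Z_t]\leq c^2\]
for all $t$. So $[P:P\cap gPg^{-1}]\leq c^2$. The same argument for $g^{-1}$ shows that $Z_t\cdot gZ_t$ is finite over $gZ_t$. Hence $\rho_{Z_t}$ and $\rho_{gZ_t}$ have the same null sets, and (\ref{eq transport}) gives the last claim. \qed

\subsection{Critical places}

For the rest of the first part we assume that $K$ is countable and that $Z_0|Z_1$ is ramified on a set of positive measure. Let $J_v$ be the stabilizer of the place $v$ in $P$. By (\ref{eq inertia}), $v$ ramifies in $Z_t|Z_{t+1}$ if and only if $J_v\cap U_t\neq J_v\cap U_{t+1}$.

\begin{lemma}\label{lemma last}
For almost every $v$, the group $J_v$ lies in some $U_t$.
\end{lemma}
\pf Let $A$ be the set of places that ramify in $Z_0|Z_1$ and in $Z_n|Z_{n+1}$ for infinitely many $n>0$. Then $\rho_0(A)<\infty$. The places that violate the claim lie in the translates $\s^tA$, so it suffices to show that $A$ is null.

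Let $A_n\subset A$ be the part on which $n$ is the least such positive index. By (\ref{eq transport}), and since $\lambda\leq1$,
\[\rho_0(\s^{-n}A_n)=\lambda^{-n}\rho_n(A_n)\geq\rho_1(A_n)\geq2\rho_0(A_n).\]
The sets $\s^{-n}A_n$ lie in $A$. They are disjoint, because on $\s^{-n}A_n$ the largest negative $t$ for which $Z_t|Z_{t+1}$ ramifies is $-n$. Summing over $n$ gives $\rho_0(A)\geq2\rho_0(A)$. \qed

\vspace{3mm}

We call $v$ \emph{critical of time $t$} if it belongs to
\[\cC_t=\{v\in\V:\ J_v\subset U_t,\ J_v\not\subset U_{t-1}\}.\]
Let $\cC$ be the union of the $\cC_t$. We write $\cC_{\leq s}$, $\cC_{[r,s]}$ and so on for partial unions.

Put $\rho=\sup_t\rho_t$. This measure agrees with $\rho_t$ on the set where $J_v\subset U_t$. By Lemma \ref{lemma last} it has a rational density with respect to $\rho_{K_0}$. It is $P$-invariant, because $\rho_t$ is $U_t$-invariant. Moreover $\cC_t=\s^t\cC_0$, and
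\[\rho(\cC_t)=\kappa\lambda^t\qquad\text{with }0<\kappa<\infty.\]
Indeed, $\kappa$ is finite because the places in $\cC_0$ ramify in $Z_{-1}|Z_0$. It is positive because almost every place that ramifies in $Z_0|Z_1$ is critical.

\begin{lemma}\label{lemma equivariance}
Let $g\in M$. For almost every $v\in\cC$ we have $gv\in\cC$ and $J_{gv}=gJ_vg^{-1}$. For measurable $B\subset\cC$ we have $\rho(gB)=\Delta(g)\rho(B)$.
\end{lemma}
\pf Let $P'$ be the intersection of $P$ with all the groups $\alpha^n(g^{-1}Pg)$, $n\in\ZZ$. By Lemma \ref{lemma structure}(iii) this is a finite intersection, and $P'$ is a closed $\alpha$-invariant subgroup of finite index in $P$.

The set $T=\{v\in\cC:J_v\not\subset P'\}$ is $\s$-invariant. The places in $T\cap\cC_{\leq0}$ ramify in the finite extension of $Z_0$ that corresponds to $U_0\cap P'$. Therefore
\[\rho(T\cap\cC_0)\sum_{t\leq0}\lambda^t=\rho_0(T\cap\cC_{\leq0})<\infty.\]
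As $\lambda\leq1$, the set $T$ is null.

So for almost every $v\in\cC$ the group $gJ_vg^{-1}$ lies in $P$, and hence in $J_{gv}$. It does not lie in $M$, because $J_v\not\subset N=M\cap P$. Thus $J_{gv}\not\subset N$. Since $g$ preserves null sets, Lemma \ref{lemma last} shows that $gv\in\cC$ for almost every $v\in\cC$. The same argument for $g^{-1}$ now gives $J_{gv}=gJ_vg^{-1}$.

For such $v$ and large $t$, the place $gv$ has the same stabilizer in $U_t$ and in $gU_tg^{-1}$. So $Z_t\cdot gZ_t$ is unramified at $gv$ over both $Z_t$ and $gZ_t$. Hence the densities of $\rho_{Z_t}$ and $\rho_{gZ_t}$ agree at $gv$, and the last claim follows from (\ref{eq transport}). \qed

\vspace{3mm}

Let $\widetilde M$ be the group of automorphisms of $\Omega$ generated by $M$ and $\s$. Lemma \ref{lemma equivariance} clearly holds for $g=\s$ as well, and so for all $g\in\widetilde M$.

Let $Q$ be the smallest closed subgroup of $G$ that contains $J_v$ for almost every $v\in\cC$. It exists because $G$ is second countable, so that any intersection of closed subgroups is a countable intersection. We have $Q\subset P$, and $\widetilde M$ normalizes $Q$. After removing a null set from $\cC$ we may assume that $J_v\subset Q$ for all $v\in\cC$. Put
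\[W_t=Q\cap U_t,\qquad f=[W_{t+1}:W_t].\]
As $\cC_t\neq\emptyset$, we have $f\geq2$. In particular, $Q$ is not compact.

The intersection of all the $W_t$ is $Q\cap N=Q\cap M$, which is normalized by $\widetilde M$. So for $g\in\widetilde M$ the compact open subgroup $gW_0g^{-1}$ of $Q$ contains some $W_s$. The formula
\[\omega(g)=[gW_0g^{-1}:W_s]\,/\,[W_0:W_s]\qquad(s\ll0)\]
defines a homomorphism $\omega:\widetilde M\to\QQ_{>0}^\times$. It is trivial on $N$, and $\omega(\s)=f$. By Lemma \ref{lemma equivariance} we have, up to null sets,
\begin{equation}\label{eq classes}
g\cC_b=\{v:\ J_v\subset gW_bg^{-1},\ J_v\not\subset gW_{b-1}g^{-1}\}.
\end{equation}
In particular, again up to null sets,
\begin{equation}\label{eq range}
W_{b-r}\subset gW_bg^{-1}\subset W_{b+r}\text{ for all }b\quad\Longrightarrow\quad g\cC_b\subset\cC_{[b-r,b+r]}\text{ for all }b.
\end{equation}

\begin{lemma}\label{lemma small}
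\begin{enumerate}
\item[(i)] If $\lambda=1$, then $\Delta$ is trivial on $\widetilde M$.
\item[(ii)] A closed non-compact subgroup $O$ of $P$ cannot preserve each of three disjoint sets of finite positive $\rho$-measure.
\end{enumerate}
\end{lemma}
\pf (i): We have $\Delta(\s)=\lambda=1$. Let $g\in M$. The $\alpha^{-b}(g)$ lie in finitely many cosets of $N$, and $N$ normalizes $W_0$. So the hypothesis of (\ref{eq range}) holds for some $r$ depending on $g$. Then $g\cC_{[1,n]}\subset\cC_{[1-r,n+r]}$, and so $\Delta(g)n\leq n+2r$ for all $n$. Thus $\Delta\leq1$ on the group $M$, which forces $\Delta=1$.

(ii): Apply Lemma \ref{lemma hodge} to the Haar probability measures of the groups $O\cap U_i$. The index of $O\cap G_{K_0}=O\cap U_0$ in these groups tends to infinity. \qed

\subsection{The structure of the symmetry group}

The next proposition is the main step. It says that the conjugates of $W_0$ under $\widetilde M$ stay uniformly close to the chain $(W_t)$.

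\begin{prop}\label{prop bounded}
There is a constant $c$ such that $\omega(g)\leq c$ for all $g\in\widetilde M$ with $W_{-1}\subset gW_0g^{-1}$ and $W_0\not\subset gW_0g^{-1}$.
\end{prop}
\pf Suppose that $g_1,g_2,\ldots$ are such elements with $\omega(g_i)\to\infty$. Put $V^i_b=g_iW_bg_i^{-1}$. Since $V^i_0\cap G_{K_0}\subset W_0$, this intersection has index at least $\omega(g_i)$ in $V_0^i$. So Lemma \ref{lemma hodge} applies to the Haar probability measures $\mu_i$ of the groups $V^i_0$.

\vspace{2mm}
\emph{Step 1: passing to a limit.} For $s\geq0$, the groups $V^i_b\cap W_s$ with $b\geq0$ form a chain between $W_{-1}$ and $W_s$. There are only finitely many such chains, and each has at most $(s+1)\log_2f$ proper inclusions. By a diagonal argument we may assume that this chain, as a set of groups, is independent of $i$ for $i\geq s$.

Let $O$ be the group of all elements that lie in $V^i_0$ for all large $i$. It contains $W_{-1}$ but not $W_0$, so it is a proper open subgroup of $Q$. By the definition of $Q$, the set
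\[\cC'=\{v\in\cC:J_v\not\subset O\}\subset\cC_{\geq0}\]
has positive measure.

For $v\in\cC$ let $b_i(v)$ be the least $b$ with $J_v\subset V^i_b$. Let $v,w\in\cC_{\leq s}$ and $i\geq s$. Then $b_i(v)\geq1$ if and only if $v\in\cC'$. For $v,w\in\cC'$, the truth of $b_i(v)\leq b_i(w)$ does not depend on $i\geq s$. We say that $v,w\in\cC'$ lie in the same \emph{layer} if $b_i(v)=b_i(w)$ for all large $i$. The layers are linearly ordered. At most $(s+1)\log_2f$ of them meet $\cC_{\leq s}$, so there are countably many.

For a layer $A$, choose $w\in A$ and put $b_i(A)=b_i(w)$ and $A^i=\{v\in\cC:b_i(v)=b_i(A)\}$. For large $i$, the set $A^i$ lies in $\cC_{\geq0}$. It is invariant under $V^i_{b_i(A)-1}$, and so under $V^i_0$. For each $s$ we have
\[A^i\cap\cC_{\leq s}=A\cap\cC_{\leq s}\qquad\text{for all large }i.\]
It follows that $A$ is $O$-invariant. Moreover $\rho(A)<\infty$. For $\lambda<1$ this holds because $\rho(\cC_{\geq0})<\infty$. For $\lambda=1$ it holds because $\rho(A^i)=\kappa$, by (\ref{eq classes}) and Lemma \ref{lemma small}(i).

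\vspace{2mm}
\emph{Step 2: at most two layers have positive measure.} Assume first that $\lambda<1$. As $\rho(\cC_{\geq0})$ is finite, the measure of the symmetric difference of $A$ and $A^i$ tends to zero. Hence $\rho(hA\cap A)\to\rho(A)$ uniformly for $h\in V^i_0$, and Lemma \ref{lemma hodge} gives the claim.

Now assume that $\lambda=1$. By Lemma \ref{lemma small}(ii) it suffices to show that $O$ is not compact. Averaging over $V^i_0$ is the orthogonal projection $\Pi_i$ of $L^2(\rho)$ onto the $V^i_0$-invariant functions. The indicator function of $A^i$ is one of these. So
\[\int\rho(hA\cap A)\,d\mu_i(h)=\|\Pi_i1_A\|^2\geq\frac{\rho(A\cap A^i)^2}{\rho(A^i)}\longrightarrow\frac{\rho(A)^2}{\kappa}.\]
Lemma \ref{lemma hodge} now gives $\sum_A\rho(A)^2\leq2\kappa^2$, where the sum is over all layers.

Suppose that $O\subset W_r$. Then for $s>r$ the set $\cC_{[r+1,s]}$, of measure $(s-r)\kappa$, is covered by at most $(s+1)\log_2f$ layers. The Cauchy--Schwarz inequality yields
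\[(s-r)^2\leq2(s+1)\log_2f.\]
This fails for large $s$. So $O$ is not compact.

\vspace{2mm}
\emph{Step 3: the last layer.} Let $A$ be the last layer of positive measure. After passing to a subsequence, the groups $V^i_{b_i(A)}\cap W_s$ and $V^i_{b_i(A)-1}\cap W_s$ are eventually constant in $i$, for each $s$. Their limits define open subgroups $O^+\supset O^-$ of $Q$ with $[O^+:O^-]\leq f$. By the choice of $A$, the group $O^+$ contains $J_v$ for almost every $v\in\cC$. Hence $O^+=Q$. So $A$ is preserved by the subgroup $O^-$, which has finite index in $Q$.

Choose $t$ with $\rho(A\cap\cC_t)>0$, and let $n>t$. Since $A\subset\cC_{\geq0}$, the three disjoint sets
\[A\smallsetminus(\s^nA\cup\s^{2n}A),\qquad\s^nA\smallsetminus\s^{2n}A,\qquad\s^{2n}A\]
have finite positive measure. Each of them is preserved by $O^-\cap\alpha^n(O^-)\cap\alpha^{2n}(O^-)$. This closed group has finite index in $Q$, so it is not compact. This contradicts Lemma \ref{lemma small}(ii). \qed

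\begin{theo}\label{theo group}
The group $\omega(\widetilde M)$ is infinite cyclic, and $N$ has finite index in $M_0=M\cap\ker\omega$. Thus $M_0$ is a compact normal subgroup of $M$, and $M/M_0$ is trivial or infinite cyclic.
\end{theo}
\pf For $g\in\widetilde M$ let $s$ be the largest integer with $W_{s-1}\subset gW_0g^{-1}$. Proposition \ref{prop bounded} applies to $\s^{-s}g$. It shows that
\begin{equation}\label{eq index}
\omega(g)f^{1-s}=[gW_0g^{-1}:W_{s-1}]\leq cf.
\end{equation}
The middle term is a positive integer, so it takes only finitely many values. Hence $f^\ZZ$ has finite index in the torsion-free abelian group $\omega(\widetilde M)$, which is therefore infinite cyclic.

Choose an integer $r\geq0$ with $f^r\geq cf$. If $\omega(g)=1$, then (\ref{eq index}) gives $W_{-r}\subset gW_0g^{-1}$. We apply this to all the elements $\s^{-b}g^{\pm1}\s^b$. It follows that every $g\in M_0$ satisfies the hypothesis of (\ref{eq range}) with this same $r$. In particular $\Delta(g)\kappa\leq\rho(\cC_{[-r,r]})$. So $\Delta$ is bounded on $M_0$, and hence trivial on it. Thus $M_0$ preserves the restriction of $\rho$ to $\cC$.

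For $j\geq1$ put $b_j=j(2r+1)$ and $A_j=\cC_{[b_j-r,b_j+r]}$. These sets are disjoint. For $g\in M_0$ we have $g\cC_{b_j}\subset gA_j\cap A_j$, and so
\[\frac{\rho(gA_j\cap A_j)}{\rho(A_j)}\geq\frac{\rho(\cC_0)}{\rho(\cC_{[-r,r]})}=:\eta>0.\]
Suppose that $M_0$ meets infinitely many cosets $G_{K_0}h$. Let $\mu_i$ be the uniform distribution on $i$ elements of $M_0$ from distinct cosets. Lemma \ref{lemma hodge}, applied to $A_1,\ldots,A_s$, gives $s\eta^2\leq2$ for every $s$. This is absurd. So $M_0\cap G_{K_0}=N$ has finite index in $M_0$. \qed

\section{Applications}

\subsection{Relations between solutions}

\noindent Proof of Theorem \ref{theo main}: We first reduce to the case that $K$ is countable. A failure of (i) is witnessed by countably many prime ideals. So is a failure of (ii): choose inductively, for each finite set of the curves met so far, a prime ideal for which it does not suffice. There is a countable algebraically closed field $k\subset K$ with $\s(k)=k$ over which $L$, $L'$, the tidy field and all the curves in question are defined. Descending to $k$ changes neither degrees nor genera, and $\s^\bullet$-prime ideals restrict to $\s^\bullet$-prime ideals. So we would obtain a counterexample over $k$.

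Thus we may assume that $K$ is countable. By Lemma \ref{lemma genus}, Theorem \ref{theo group} applies to $L$. We identify an algebraic closure of $L'$ with $\Omega$ as a field extension of $K$, and we write $\s'$ for an automorphism of $\Omega$ that extends the operator of $L'$. Let
\[M'=\{g\in G:\ \{\s^{-n}g\s'^n:n\in\ZZ\}\text{ is relatively compact}\}.\]

We claim that every relation is the locus of $(a,g(a'))$ for some $g\in M'$. Let $L^*,L'^*\subset\Omega$ be the inversive closures of $L$ and $L'$. The rings $L\otimes_KL'$ and $L^*\otimes_KL'^*$ have the same $\s^\bullet$-prime ideals \cite[Section 1.4]{Wi}. Let $\q$ be such an ideal of $L^*\otimes_KL'^*$, of period $k$, modulo which $a$ and $a'$ are dependent.

The residue field at $\q$ is algebraic over $L^*$, so we can embed it into $\Omega$ over $L^*$. The automorphism induced on it by $\s^k$ extends to an automorphism $\phi$ of $\Omega$. The resulting embedding of $L'^*$ extends to some $g\in G$. Then $\phi=\s^k$ on $L^*$, and $g\s'^k=\phi g$ on $L'^*$. So, for $j\in\ZZ$,
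\[\s^{-kj}g\s'^{kj}(a')=\s^{-kj}\phi^j(g(a'))\]
is one of the finitely many conjugates of $g(a')$ over $L^*$. Hence the elements $\s^{-kj}g\s'^{kj}$ lie in finitely many cosets of the compact group $G_{K(a')}$. It follows that $g\in M'$, as claimed.

If $M'$ is empty there is nothing more to prove. Otherwise $M'=Mg_0$ for any $g_0\in M'$.

\vspace{2mm}
(i): Since $M_0$ is compact, the set $M_0g_0(a')$ is finite, say $\{a_1,\ldots,a_l\}$. If $M=M_0$, there are at most $l$ relations. Otherwise $M=\bigcup_n\tau^nM_0$ for some $\tau$ with $\omega(\tau)>1$. Then every relation is the locus of $(a,\tau^n(a_j))$ for some $j$ and some $n\in\ZZ$.

For $g\in M$, the group $gW_0g^{-1}$ fixes $gK_0$, and its intersection with $G_{K_0}$ lies in $W_0$. Hence $[K_0\cdot gK_0:gK_0]\geq\omega(g)$. Applying this to $g^{-1}$ gives $[K_0\cdot gK_0:K_0]\geq\omega(g)^{-1}$. On the other hand, if the locus of $(a,g(a_j))$ has degree $D$, then
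\[[K_0\cdot gK_0:gK_0]\leq[K_0(a):K(a)]\cdot D\cdot[K_0(a_j):K_0],\]
and similarly for the degree over $K_0$. So the locus of $(a,\tau^n(a_j))$ has degree at least $c'\omega(\tau)^{|n|}$, for a constant $c'>0$. This proves (i).

\vspace{2mm}
(ii): Now $\s$ and $\s'$ lie in $G$. We have $\s\in M$ and $\omega(\s)\neq1$. Since $g_0\s'\in M'$, the element $\s_0=g_0\s'g_0^{-1}$ lies in $M$. The elements $\s^{-n}\s_0^n=\s^{-n}g_0\s'^ng_0^{-1}$ form a relatively compact subset of $M$. So they lie in finitely many cosets of $N$, and therefore $\omega(\s_0)=\omega(\s)\neq1$.

By Theorem \ref{theo group} there is a compact set $\Phi$ with $M=\bigcup_n\Phi\s_0^{-n}$. Then $M'=\bigcup_n\Phi g_0\s'^{-n}$. So for every $g\in M'$ there is an $n\in\ZZ$ such that $g(\s'^n(a'))$ lies in the finite set $\Phi g_0(a')$. Let $R_1,\ldots,R_s$ be the irreducible equations relating $a$ to the elements of this set.

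For $\q$ and $g$ as above, $\q$ then contains $R_j(a\otimes1,1\otimes\s^n(a'))$ for some $j$ and $n$. The coefficients of $R_j$ are constant, so applying a high power of $\s^k$ makes both exponents non-negative. \qed

\vspace{3mm}

Because Theorem \ref{theo main}(i) holds over every base field, it also controls relations between more than two solutions. In the language of \cite{CH1}, equations of general type are trivial.

\begin{cor}
Let $L=K\langle a\rangle$ be of general type, and let $a_1,\ldots,a_n$ be the images of $a$ under $K$-$\s$-embeddings of $L$ into a $\s$-field. If $a_1,\ldots,a_n$ are algebraically dependent over $K$, then two of them are algebraically dependent over $K$.
\end{cor}
\pf Otherwise we may assume that $a_1,\ldots,a_n$ are minimally dependent and that $n\geq3$. We extend $\s$ to an algebraic closure of the ambient field. Let $K'$ be the algebraic closure of $K(a_3,\ldots,a_n)$ in it. Then $\s(K')=K'$. The locus of $(a_1,a_2)$ over $K'$ is a relation for the base change of $L$ to $K'$, and it is not defined over $K$.

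Let $K''$ be an algebraic closure of the field of fractions of a tensor product over $K$ of infinitely many copies of $K'$, with an extension of $\s$. The copies of the locus are pairwise distinct relations of the same degree for the base change of $L$ to $K''$. This base change is again of general type. This contradicts Theorem \ref{theo main}(i). \qed

\subsection{Equations of general type}

We use the notation of Section 1.4, with $K$ of any cardinality. Computing $\Delta(\s)$ with the field $K(a)$ shows that $d=e$ if and only if $\deg_uF=\deg_vF$.

\vspace{3mm}
\noindent Proof of Theorem \ref{theo recognition}: (ii): Here $\lambda=1$. Put $E=K_0(a)$, and let $E_0$ be either $K_0$ or $K(a)$. By (\ref{eq RH}) and (\ref{eq basechange}),
\[0\leq\chi(E\cdot\s^nE)-\chi(E_0\cdot\s^nE_0)\leq2(\chi(E)-\chi(E_0)).\]
So $\chi(K(a,\s^n(a)))$ differs from $\chi_n$ by a bounded amount. The claim now follows from Lemma \ref{lemma genus}.

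\vspace{2mm}
(i): The statement is symmetric in $\s$ and $\s^{-1}$, so we may assume that $\lambda<1$. By Lemma \ref{lemma genus} we have $\chi_n\to0$, and $Z_0|Z_n$ is unramified almost everywhere. Write $X_I=X_{K_I}$.

We define an orbifold structure $\nu_n$ on $X_n$. For $y\in X_n(K)$, consider the finite values that $\eps_v(Z_n|K_n)$ takes on sets of positive $\rho_{K_n}$-measure in the fibre over $y$. Let $\nu_n(y)$ be their greatest common divisor, and put $\nu_n(y)=\infty$ if there are none. By (\ref{eq RH}),
\[\sum_x\Big(1-\frac1{\nu_0(x)}\Big)\leq(\rho_{K_0}-\rho_0)(\V)=\lim_n\chi_n-\chi_0=2-2\gen(X_0).\]
So $\nu_0=1$ outside a finite set, and the orbifold canonical degree
\[\xi=2\gen(X_0)-2+\sum_x\Big(1-\frac1{\nu_0(x)}\Big)\]
is at most zero. All the orbifolds $(X_n,\nu_n)$ have canonical degree $\xi$.

Let $z\in X_{[0,n]}$ lie over $y\in X_n$ with ramification index $q$. Let $m$ be one of the finite values in the definition of $\nu_n(y)$. The fields $K_{[0,n]}$ and $Z_n$ are linearly disjoint over $K_n$. So the restrictions to these two fields of a random place over $y$ are independent. Hence the value $m$ is also taken on a set of positive measure over $z$. At almost every place $v$ of this set, $Z_0|Z_n$ is unramified, and so $\eps_v(Z_0|K_n)=m$. Therefore $q$ divides $m$.

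It follows that $\nu(z)=\nu_n(y)/q$ defines an orbifold structure on $X_{[0,n]}$ for which $X_{[0,n]}\to X_n$ is an orbifold covering. Its canonical degree is $e^n\xi$, and this is at least $-2$. So if $\xi<0$, then $e=1$ and $X_0$ has genus zero. In this case $K_0=K(b)$ with $b\in K_1=K(\s(b))$.

Now let $\xi=0$ and $n=1$. Let $z$ lie over $x\in X_0$ with ramification index $p$. At the places just considered, $\eps_v(Z_0|K_0)=pm/q$. Hence $\nu_0(x)$ divides $p\,\nu(z)$, with the convention that everything divides $\infty$. So $X_{[0,1]}\to X_0$ is a morphism of orbifolds. Both have canonical degree zero, so it is a covering by the Riemann--Hurwitz formula.

An orbifold curve of canonical degree zero has a finite orbifold covering by a group $\mathbb{G}$, which is $\mathbb{G}_m$ or an elliptic curve. Let $E=K(b)\supset K_0$ be the function field of such a covering of $X_0$, where $b\in\mathbb{G}(\Omega)$. Then $E\cdot\s E$ is the function field of an orbifold covering of $X_{[0,1]}$. After removing the points with $\nu=\infty$, this curve is finite \'etale over both $\mathbb{G}$ and $\mathbb{G}^\s$. Up to translations, both maps are therefore isogenies from the same algebraic group. So the locus of $(b,\s(b))$ is a coset of an algebraic subgroup. \qed

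\vspace{3mm}
\noindent Proof of Corollary \ref{cor coprime}: Put $K_0=K(a)$, so that $d=\deg_vF$ and $e=\deg_uF$. The quotient $[K_0K_n:K_0]/[K_0K_n:K_n]$ equals $(d/e)^n$. Since $d$ and $e$ are coprime, $d^n$ divides $[K_0K_n:K_0]$, and so $K_0$ is tidy. The assumption on the genus excludes $d=e=1$, so $d\neq e$. It also gives $\chi_n\geq\chi_1>0$ for all $n\geq1$. By Lemma \ref{lemma genus}, $L$ is of general type. \qed

\vspace{3mm}

We close with equations of general type that have equal degrees.

\begin{ex}\label{ex balanced}
Let $K=\CC$, with $\s$ trivial on $\CC$. Let $\Gamma$ be the normalization of an irreducible curve $F(u,v)=0$ of bidegree $(m,m)$ in $\mathbb{P}^1\times\mathbb{P}^1$. Call a point of $\Gamma$ \emph{special} if one of the two projections ramifies there. We make three assumptions.
\begin{itemize}
\item The curve does not pass through $(\infty,\infty)$.
\item All special points have finite coordinates.
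\item At some point $z$ the two ramification indices $p$ and $q$ are different.
\end{itemize}
A general $F$ with $m\geq2$ has these properties. We claim that, for $t\in\CC$ with $|t|$ large, every transcendental solution $a$ of
\[F(y,\s(y)-t)=0\]
generates an extension of general type.
\end{ex}
\pf At a place $w$ of $\Omega$, the pair $(\s^j(a),\s^{j+1}(a)-t)$ specializes to a point $z_j\in\Gamma$. The coordinates $(u_j,v_j)$ of these points satisfy $u_{j+1}=v_j+t$. Suppose that $z_j$ is special. Then $u_{j+1}$ is large, so $z_{j+1}$ is not special and $v_{j+1}$ is bounded independently of $t$. By induction no later point is special. In the same way, no earlier point is special.

Assume that $p>q$; the other case is symmetric. For $0\leq j<n$ let $B_j$ be the set of places with $z_j=z$. These sets are disjoint. At a place in $B_j$, the value group of $\CC(a)$ equals that of $\CC(\s^j(a))$, and the value group of $\CC(\s^n(a))$ equals that of $\CC(\s^{j+1}(a))$. The second group is not contained in the first, so the place ramifies in $\CC(a,\s^n(a))|\CC(a)$.

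The equality of value groups also shows that
\[\rho_{\CC(a)}(B_j)=\rho_{\CC(\s^j(a))}(B_j)=\frac pm\vol(\CC(a)).\]
By (\ref{eq RH}), $\chi(\CC(a,\s^n(a)))$ therefore grows at least linearly in $n$. The claim follows from Theorem \ref{theo recognition}(ii). \qed

\end{document}
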